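\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\def\Aa{{\mathcal A}}
\def\FF{{\mathcal F}}
\def\LL{{\mathcal L}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\wt{\widetilde}
\def\oli{\overline}
\def\ssm{\smallsetminus}
\def\vap{\varphi}
\def\eps{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\len}{len}

\begin{document}

\title[Homology bases beyond real hyperplanes]{Geometrically constructed
homology bases for complex arrangements and subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orner and Wachs proved that the bounded regions of a generic slice of a
real hyperplane arrangement give a basis for the homology of its intersection
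lattice. We extend their theorem to all complex hyperplane arrangements, with
Lefschetz thimbles in place of regions, and prove that for Dowling arrangements
the thimbles give exactly the splitting basis. We also compute, from the
bounded regions, the homology of every invariant filter in the intersection
lattice of a finite Coxeter group. These results answer two questions of
Bj\"orner and Wachs.

For real arrangements and oriented matroids we prove a converse of their
theorem. We also show that the bounded regions of a generic slice always form
a PL ball, which proves a conjecture of Zaslavsky and its extension by Dong.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Aa$ be a central and essential hyperplane arrangement in $\R^d$ with
intersection lattice $L$. In \cite{BW} Bj\"orner and Wachs attach to each region
$R$ a cycle $\rho_R$ in the proper part $\oli L$, by sending each face of $R$ to
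its linear span. Their main result \cite[Theorem 4.2]{BW} says that, for a
generic affine hyperplane $H$, the cycles of the regions that meet $H$ in a
nonempty bounded set form a basis of $\wt H_{d-2}(\oli L)$. This explains the
splitting basis of Wachs \cite{Wa} for the partition lattice and produces
analogues in types $B$ and $D$. Two other splitting bases lie outside the reach
of the theorem, and \cite[Remarks 7.5 and 9.8]{BW} ask for geometric
explanations of them. One belongs to the Dowling lattices of complex
arrangements. The other belongs to the lattice of partitions with block sizes
divisible by a fixed integer, which comes from a subspace arrangement.

A small example shows what should replace regions over $\C$. Take the five
lines $x_1=0$, $x_2=0$ and $x_1=\zeta x_2$ ($\zeta^3=1$) in $\C^2$. A generic
slice is a complex line with five marked points. The product $Q$ of the five
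linear forms has four critical points on it, and through each of them passes an
arc of steepest descent of $|Q|$ that joins two marked points. The four arcs
form a spanning tree, and hence give a basis of $\wt H_0(\oli L)$. For a
suitable slice the tree joins $x_1=0$ to each of the points $x_1=\zeta x_2$, and
joins $x_1=x_2$ to $x_2=0$. This is the splitting basis.

Our results are as follows.

\begin{enumerate}
\item For \emph{every} central and essential arrangement in $\C^d$ and almost
every slice $H$, the cells of steepest descent (the \emph{thimbles}) are
bounded and give an integral basis of $\wt H_{d-2}(\oli L)$
(Theorem~\ref{complex}). For a real arrangement and any real generic slice the
thimbles are the bounded regions, so \cite[Theorem 4.2]{BW} is a special case.

\item For the Dowling arrangements, of any rank and over any cyclic group, we
determine the thimble basis for almost all slices in an explicit open set. It
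consists of the cycles obtained by splitting the labelled permutations whose
right-to-left maxima have trivial label (Theorem~\ref{dowling}). This answers
the first question.

\item For every finite Coxeter group and every invariant filter in its
intersection lattice, the homology of the filter is a direct sum indexed by the
bounded regions, with explicit cycles (Theorem~\ref{coxeter}). The basis of
\cite{Wa} for divisible partitions is a special case. This answers the second
question.

\item In the real case the slice can be dispensed with. The cycles of
\emph{any} family of regions with no pair of antipodal vertices are part of a
basis. They form a basis if and only if the family consists of the bounded
regions of a generic oriented matroid extension (Theorem~\ref{converse}). The
union of such a family is always a PL ball (Theorem~\ref{ball}).
\end{enumerate}

We now describe the closest earlier work. Bases of the Orlik--Solomon algebra
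built from regions were given by Yoshinaga \cite{Yo} and by Eur and Lam
\cite{EL}; they require a real or oriented structure. The critical points of a
product of linear forms were counted by Varchenko \cite{Va} in the real case and
by Orlik and Terao \cite{OT} in general. Damon \cite{Da} and Dimca and Papadima
\cite{DP} related them to the topology of the arrangement, and thimbles are a
standard source of bases for twisted homology \cite{AK}. Thus the method behind
(1) is classical, and what has to be supplied is control of the flow near the
hyperplanes and at infinity. The substance of the complex case lies in (2),
where the slice is not real on the relevant cones. We identify the thimbles
indirectly, by showing that their Seifert form is symmetric.

In type $A$ the decomposition in (3) is due to Ehrenborg and Hedmark \cite{EH},
following Ehrenborg and Jung \cite{EJ}. Miller \cite{Mi} treated certain pointed
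subposets for other reflection groups. As for (4), Zaslavsky \cite{Za}
conjectured that the bounded complex of an arrangement without parallelism is a
ball. Dong proved this for uniform oriented matroids and stated an oriented
matroid form of the remaining case as \cite[Conjecture 5.1]{Do}. Okazaki and
Yanagawa \cite{OY} showed that the bounded complex of a generic extension is a
homology manifold, and that it is a ball in dimension $2$ and for arrangements
in $\R^3$.

Remark~\ref{open} records what we do not prove.

\section{A lemma on cell complexes}

Throughout, $L$ is a geometric lattice of rank $d\ge2$,
$\oli L=L\ssm\{\hat0,\hat1\}$, and homology has integer coefficients. By
Folkman's theorem $\wt H_{d-2}(\oli L)$ is free of rank $|\mu(\hat0,\hat1)|$.
Regular cell complexes are identified with their face posets.

A \emph{complex over $L$} is a finite regular cell complex $\Gamma$ with an
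order-reversing map $z:\Gamma\to L\ssm\{\hat1\}$ such that
$\rank z(F)=d-1-\dim F$. For an oriented cell $F$, let $\rho_F$ be the image
under $z$ of the barycentrically subdivided boundary of $F$. It is a
top-dimensional cycle of the open interval $(z(F),\hat1)$. Explicitly, $\rho_F$
is the empty chain if $F$ is a vertex, and otherwise
\begin{equation}\label{rec}
\rho_F=\sum_G\,[F:G]\; z(G)*\rho_G ,
\end{equation}
where $G$ runs over the facets of $F$, $[F:G]$ is the incidence number, and $*$
denotes concatenation. A real arrangement cuts the unit sphere into a complex
over its intersection lattice, and for a region $R$ we recover the cycle
$\rho_R$ of \cite{BW}.

For a filter (upper order ideal) $U\subseteq L$ put $\Gamma_U=z^{-1}(U)$, and
for $X\in L$ put $\Gamma_X=z^{-1}(L_{\ge X})$. The following lemma isolates the
argument of \cite[Section 3]{BW}.

\begin{Lem}\label{fiber}
Let $\Gamma$ be a complex over $L$ such that $\Gamma_X$ is contractible for all
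$X<\hat1$. Then
\begin{enumerate}
\item[(i)] $z:\Gamma_U\to U\ssm\{\hat1\}$ is a homotopy equivalence for every
filter $U$,
\item[(ii)] the cycles $\rho_R$ of the $(d-1)$-cells $R$ form a basis of
$\wt H_{d-2}(\oli L)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (i) is Quillen's fiber lemma \cite{Q}. For $U=L\ssm\{\hat0\}$ the complex
$\Gamma_U$ is the $(d-2)$-skeleton of the contractible complex $\Gamma$. So the
boundaries of the $(d-1)$-cells form a basis of $\wt H_{d-2}(\Gamma_U)$, and
(ii) follows from (i).
\end{proof}

\section{Complex hyperplane arrangements}

Let $\Aa=\{\ker f_1,\dots,\ker f_t\}$ be an essential arrangement of linear
hyperplanes in $\C^d$, with intersection lattice $L$. Let $\ell$ be a linear
form that is \emph{generic}, meaning that it vanishes identically on no nonzero
$X\in L$. Put
$$
n=d-1,\qquad H=\{\ell=1\},\qquad Q=f_1\cdots f_t,\qquad Y=H\cap\{Q=0\}.
$$
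Choose a point of $X\cap H$ for each $X\in\oli L$ and extend linearly over
chains. This gives a map $\kappa$ from the order complex of $\oli L$ to $Y$. It
carries the cover by the cones $\oli L_{\ge X}$ to the cover by the affine
spaces $X\cap H$, so it is a homology isomorphism by the Mayer--Vietoris
sequence. We use it to identify
$$
H_n(H,Y)=\wt H_{n-1}(Y)=\wt H_{d-2}(\oli L).
$$

\begin{Lem}\label{carrier}
Let $R$ be a closed $n$-cell of a complex over $L$, and let $\sigma:R\to H$ be a
continuous map that sends each proper face $F$ into $z(F)$. Then the class of
$\sigma$ in $H_n(H,Y)$ is $\rho_R$.
\end{Lem}

\begin{proof}
Both $\sigma$ and $\kappa\circ z$ send each proper face $F$ into the convex set
$z(F)\cap H$. So on $\partial R$ the straight-line homotopy between them stays
in $Y$.
\end{proof}

Give $H$ the standard Hermitian metric, and let $\vap=\log|Q|$ on $H\ssm Y$. The
words \emph{critical point} and \emph{trajectory} refer to $\vap$ and its
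gradient. The critical points are those of $Q$ on $H\ssm Y$, and $\arg Q$ is
constant along trajectories.

\begin{Lem}\label{grad}
There are a compact set $\Omega\subset H\ssm Y$ and a constant $c>0$ such that
$\|\nabla\vap\|\ge c/\min_i|f_i|\ge c\,|Q|^{-1/t}$ outside $\Omega$.
\end{Lem}

\begin{proof}
If not, there is a sequence $x_k$ with no accumulation point in $H\ssm Y$ such
that $m_k\|\nabla\vap(x_k)\|\to0$, where $m_k=\min_i|f_i(x_k)|$. We may assume
that the limits $a_i=\lim m_k/f_i(x_k)$ exist. The set $I=\{i:a_i\ne0\}$ is
nonempty. The differential of $\log Q$ at $x$ is $\sum f_i/f_i(x)$, so the form
$\sum_{i\in I}a_if_i$ vanishes on $\ker\ell$. Hence it equals $b\ell$ for some
$b\in\C$.

The linear map $(f_i)_{i\in I}$ has closed image, so there is a $y\in\C^d$ with
$f_i(y)=1/a_i$ for all $i\in I$. Then $b\ell(y)=|I|$, so $b\neq0$ and
$\ell(y)\ne0$. Thus $\ell$ vanishes on $\bigcap_{i\in I}\ker f_i$, and by
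genericity $(f_i)_{i\in I}$ is injective. It follows that $x_k/m_k\to y$, and
therefore $|f_i(y)|\ge1$ for all $i$. But then
$x_k\to y/\ell(y)\in H\ssm Y$, a contradiction.
\end{proof}

The lemma has three consequences. First, the critical set is a compact affine
variety, hence finite, and $\vap$ satisfies the Palais--Smale condition on each
of the complete sets $\{a\le\vap\le b\}$. So Morse theory applies to $\vap$.

Second, the field $\xi=\nabla\vap/\|\nabla\vap\|^2$ satisfies $d\log Q(\xi)=1$,
and $\|\xi\|\le c^{-1}|Q|^{1/t}$ outside $\Omega$. Complex multiples of $\xi$
therefore define parallel transport along every path in $\C\ssm\{0\}$ that
avoids the critical values, and $Q$ is a fiber bundle away from these values.

Third, let $\eps>0$ be so small that $Y_\eps=\{x\in H:|Q(x)|\le\eps\}$ misses
$\Omega$. Along $-\xi$ the function $|Q|$ decays as $e^{-s}$, so the descending
trajectory from $x\in Y_\eps\ssm Y$ has length at most $tc^{-1}|Q(x)|^{1/t}$.
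The flow therefore converges uniformly, and gives a strong deformation
retraction of $Y_\eps$ onto $Y$.

Call a generic $H$ \emph{admissible} if all critical points are nondegenerate
and no trajectory joins two of them. Since $\vap$ is locally the real part of a
holomorphic function, each critical point $p$ then has index $n$. The
\emph{thimble} $R_p$ is the open $n$-cell formed by $p$ and the trajectories
that descend from it. All these trajectories reach $Y_\eps$. By the preceding
paragraph, $R_p$ is the image of the interior of a closed ball under a
continuous map that sends the boundary sphere to $Y$. In particular $R_p$ is
bounded, and it has a class
$$
\rho_p\in H_n(H,Y)=\wt H_{d-2}(\oli L),
$$
defined up to sign.

Call a generic $\ell$ \emph{very generic} if the critical points are
nondegenerate and $\arg Q(p)-\arg Q(q)\notin\pi\mathbb Q$ for any two of them.
In this case $H$ is admissible.

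\begin{Prop}\label{almost}
All $\ell$ outside a set of measure zero are very generic.
\end{Prop}

\begin{proof}
Define $\gamma(x)=t^{-1}\sum f_i/f_i(x)$, a holomorphic map from
$\C^d\ssm\bigcup\Aa$ to the dual space. The form $\gamma(x)$ takes the value $1$
at $x$, so the critical points on $H$ are the points of $\gamma^{-1}(\ell)$. At
such a point $p$ the derivative of $\gamma$ is the symmetric bilinear form
$B=-t^{-1}\sum f_i^2/f_i(p)^2$. Since $B(p,\cdot)=-\ell$ and $B(p,p)=-1$, this
form is nondegenerate if and only if its restriction to $\ker\ell$ is. By Sard's
theorem the critical points are nondegenerate for almost all $\ell$.

The pairs $(p,q)$ of distinct regular points of $\gamma$ with
$\gamma(p)=\gamma(q)$ form a complex manifold, on which $\ell=\gamma(p)$ is a
local coordinate. Differentiating $\ell(p)=1$ gives
$d\log Q(p)=t\,\ell(dp)=-t\,(d\ell)(p)$. So $\log Q(p)-\log Q(q)$ has the nonzero
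differential $-t\,(d\ell)(p-q)$, and its imaginary part lies in $\pi\mathbb Q$
only on a null set.
\end{proof}

The description of the critical points in the next proposition is Varchenko's
\cite{Va}.

\begin{Prop}\label{real}
If the $f_i$ and the generic form $\ell$ are real, then $H$ is admissible. The
thimbles are the nonempty bounded sets $R\cap H$, where $R$ is a region of the
real arrangement, and their classes are the cycles $\pm\rho_R$.
\end{Prop}

\begin{proof}
Let $x$ be a critical point, so that $\sum f_i(y)/f_i(x)=0$ for all
$y\in\ker\ell$. For $y=\operatorname{Im}x$ the imaginary part of this sum is
$-\sum f_i(y)^2/|f_i(x)|^2$. Hence $x$ is real. Its region in $H\cap\R^d$ is
bounded, since a nonzero recession vector $y$ would make the sum positive.

Conversely, on a bounded set $R\cap H$ the function $\vap$ has negative definite
Hessian and tends to $-\infty$ at the boundary. So it has a unique critical
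point $p$ there, and $p$ is nondegenerate. The gradient is real at real points,
so $R\cap H\subseteq R_p$. As $R\cap H$ is $n$-dimensional and closed in
$H\ssm Y$, it equals $R_p$. Thus no trajectory joins two critical points, and
Lemma~\ref{carrier} gives $\rho_p=\pm\rho_R$.
\end{proof}

\begin{Thm}\label{complex}
Let $\Aa$ be a central and essential hyperplane arrangement in $\C^d$, and let
$H$ be admissible. Then the classes $\rho_p$ of the thimbles form a basis of
$\wt H_{d-2}(\oli L)$.
\end{Thm}

\begin{proof}
Filter $H$ by sublevel sets of $|Q|$, starting from $Y_\eps$. When a critical
level is passed, the relative homology is concentrated in degree $n$, and it has
a basis given by the descending discs of the critical points at that level.
These discs are the top parts of the thimbles. By the exact sequences of
triples and induction, the $\rho_p$ form a basis of
$H_n(H,Y_\eps)=H_n(H,Y)$.
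\end{proof}

To use the theorem one needs to recognize the thimble basis without integrating
the flow. Let $\ell$ be very generic and let $k$ be a positive integer. Choose
$\alpha\in(\pi/2,3\pi/2)$ that is not an argument of $Q(p)^k$ for any critical
point $p$. With $\eps$ small as above, let
$$
N=\{x\in H:\ |Q(x)|\ge\eps,\ \arg Q(x)^k\not\equiv\alpha \bmod 2\pi\}.
$$
This is an oriented $2n$-manifold with boundary
$\partial N=N\cap\{|Q|=\eps\}$. Let $\theta$ be the branch of $\arg Q^k$ with
values in $(\alpha-2\pi,\alpha)$, and put
$\partial_\pm=\{x\in\partial N:\pm\theta(x)>0\}$.

\begin{Lem}\label{seifert}
Let $a_1,\dots,a_m$ be a basis of $H_n(H,Y_\eps)$. Suppose that each $a_i$ is
represented by a relative cycle $a_i^+$ in $(N,\partial_+)$ and by a relative
cycle $a_i^-$ in $(N,\partial_-)$, and that $a_i^+$ is disjoint from $a_j^-$ for
$i\ne j$. Then the $a_i$ are the classes $\rho_p$, up to order and sign.
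\end{Lem}

\begin{proof}
The maps
$$
H_n(N,\partial_\pm)\longrightarrow H_n(N,\partial N)\longrightarrow H_n(H,Y_\eps)
$$
are isomorphisms. For the first, $\theta$ makes $\partial N$ a fiber bundle over
an interval. For the second, the deformations in the proof of
Theorem~\ref{complex} take place along trajectories and in arbitrarily small
neighborhoods of the descending discs. They can therefore be carried out in $N$,
and the thimbles form a basis of both groups.

Since $\partial_+$ and $\partial_-$ are disjoint, there is an intersection
pairing between $H_n(N,\partial_+)$ and $H_n(N,\partial_-)$. It gives a bilinear
form $\langle\ ,\ \rangle$ on $H_n(H,Y_\eps)$. This is the Seifert form, and we
recall why it is triangular on thimbles; compare \cite[Chapter 2]{AGV}.

The function $k\vap+i\theta$ maps $N$ to a half-strip, and $R_p\cap N$ lies over
the horizontal segment from the critical value to the left edge. Deform this
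segment, without meeting other critical values, to a path that stays strictly
above height $\theta(p)$ after its initial point and ends on the left edge at
positive height. Deform it similarly to a path that stays below height
$\theta(p)$ and ends at negative height. Parallel transport along these paths
gives representatives $R_p^\pm$ of $\rho_p$ in $(N,\partial_\pm)$. If
$\theta(p)>\theta(q)$ then $R_p^+$ misses $R_q^-$, so
$\langle\rho_p,\rho_q\rangle=0$. The cells $R_p^+$ and $R_p^-$ meet only at $p$.
Let the two paths start at the same small angle to the segment, and choose
complex coordinates in which $R_p$ has tangent space $\R^n$ at $p$. Then
$R_p^\pm$ has tangent space $e^{\mp i\psi}\R^n$ for a small $\psi>0$. So
$\langle\rho_p,\rho_p\rangle$ is a sign $s$ that depends only on $n$.

By hypothesis the form is diagonal in the basis $(a_i)$. It is therefore
symmetric, and its triangular matrix in the basis $(\rho_p)$ must be $s$ times
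the identity. In the coordinates given by the $\rho_p$, the $a_i$ are thus an
orthogonal basis of $\Z^m$. Their Gram determinant is $1$, so each has length
$1$ and is a coordinate vector up to sign.
\end{proof}

\section{Oriented matroids}

Our reference for oriented matroids is \cite{OM}. Let
$\LL\subseteq\{+,-,0\}^E$ be the set of covectors of an oriented matroid. For
$A\subseteq E$ let $\LL_A=\{Z|_A:Z\in\LL\}$. With $0$ regarded as the empty cell,
$\LL_A$ is a regular cell decomposition of a PL sphere of dimension
$\rank A-1$, and its closed cells are PL balls \cite[Section 4.3]{OM}.

Call $K\subseteq\LL$ \emph{convex} if it is empty or consists of all covectors
with prescribed nonzero signs on some subset of $E$. Put
$$
K_A=\{Z|_A:Z\in K\},\qquad \Gamma(A,K)=\LL_A\ssm K_A .
$$
Geometrically, $\Gamma(A,K)$ consists of the cells of the subarrangement $A$
that miss the open convex set $K$. If $Z\in K$ and $Z'\in\LL$ then
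$Z\circ Z'\in K$. So $K_A$ is a filter and $\Gamma(A,K)$ is a subcomplex. The
reason for allowing all convex sets, and not only half-spaces, is that this
class of complexes is closed under taking links.

\begin{Prop}\label{convex}
If $K$ is convex and nonempty and $0\notin K_A$, then $\Gamma(A,K)$ is a PL ball
of dimension $\rank A-1$.
\end{Prop}

\begin{proof}
The hypotheses force $\rank A\ge1$. We use induction on $|A|$ and write
$\Gamma=\Gamma(A,K)$. A collapsible PL manifold is a PL ball
\cite[Corollary 3.28]{RS}, so there are two things to check.

\emph{$\Gamma$ is a PL manifold.} For a nonzero $F\in\Gamma$ let
$$
A_F=\{e\in A:F_e=0\},\qquad
K^F=\{Z\in K: Z_e=F_e\text{ for all }e\in A\ssm A_F\}.
$$
The set $K^F$ is convex. Restriction to $A_F$ is an isomorphism from
$(\LL_A)_{\ge F}$ to $\LL_{A_F}$, and it carries $\Gamma_{\ge F}$ onto
$\Gamma(A_F,K^F)$. In particular $0\notin(K^F)_{A_F}$. Hence $\Gamma_{>F}$ is a PL
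sphere of dimension $\rank A_F-1$ if $K^F$ is empty, and by induction it is a PL
ball of that dimension otherwise. The link of $F$ in the barycentric subdivision
of $\Gamma$ is the join of $\Gamma_{>F}$ with the boundary of $F$, which is a PL
sphere of dimension $\rank A-\rank A_F-2$. So every vertex link is a PL ball or
sphere of dimension $\rank A-2$.

\emph{$\Gamma$ is collapsible as a polyhedron.} Choose $e\in A$, put
$A'=A\ssm\{e\}$, and let $\pi:\LL_A\to\LL_{A'}$ be the restriction map. The fiber
over $G\in\LL_{A'}$ is either a single covector or a triple $G^-,G^0,G^+$,
distinguished by the sign at $e$. If $G\notin K_{A'}$ the whole fiber lies in
$\Gamma$.

Suppose that $G\in K_{A'}$ and that its fiber meets $\Gamma$. The fiber also
meets $K_A$, so it is a triple, and $G^0\in\Gamma$ because $K_A$ is a filter. If
$G^+$ and $G^-$ were both restrictions of members of $K$, then eliminating $e$
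between these members would give a member of $K$ that restricts to $G^0$. So the
fiber meets $\Gamma$ in a pair $\{G^0,G^s\}$, with $s$ a nonzero sign.

Remove these pairs for $G\neq0$, in order of decreasing dimension of $G$. Each
removal is an elementary collapse, because any cell of $\Gamma$ above $G^0$,
other than $G^s$, lies over a larger element of $K_{A'}$ and has already been
removed. If $0\in K_{A'}$, then $K_{A'}=\LL_{A'}$ and only the pair over $0$
remains. This is a single vertex.

If $0\notin K_{A'}$, what remains is $\pi^{-1}(\Gamma(A',K))$, and
$\Gamma(A',K)$ is a PL ball by induction. When $e$ is a coloop of $A$, the
preimage is the suspension of this ball. Otherwise it is a PL subdivision of the
ball, since the preimage of a closed cell is a closed cell or the union of two
closed cells along a common facet. In both cases $\Gamma$ collapses to a PL
ball, and so to a point.
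\end{proof}

Now let $\Sigma$ be the sphere of a loopless oriented matroid of rank $d$ on a
set $A$. It is a complex over the lattice of flats $L$, and its maximal cells
are called \emph{regions}. Consider a rank $d$ extension by an element $g$ that
is \emph{generic}, that is, not spanned by any subset of $A$ of rank less than
$d$. Then $g$ gives each vertex of $\Sigma$ a nonzero sign. The \emph{bounded
complex} consists of the cells all of whose vertices are positive. When $g$
comes from a real linear form $\ell$, it is the complex of bounded faces of the
slice $\{\ell=1\}$.

\begin{Thm}\label{ball}
The bounded complex of a generic extension is a PL ball of dimension $d-1$.
\end{Thm}

\begin{proof}
Let $\LL$ be the extension and $K=\{Z\in\LL:Z_g=-\}$. Then $K$ is nonempty, and
$0\notin K_A$ because $A$ spans $g$. A cell with a negative vertex lies in the
filter $K_A$. Conversely, each $Z\in K$ lies above a cocircuit of $\LL$ that is
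negative at $g$, and this cocircuit restricts to a negative vertex of $Z|_A$. So
the bounded complex is $\Gamma(A,K)$, and Proposition~\ref{convex} applies.
\end{proof}

Conjecture 5.1 of \cite{Do} asserts that the bounded complex of an affine
oriented matroid $(\LL,g)$ is a ball whenever $\LL/g$ is uniform. In that
situation either $g$ is generic, or $g$ is a coloop and the bounded complex is a
point. So the conjecture follows.

If $\Gamma$ is the bounded complex of a generic extension, then each $\Gamma_X$
is the bounded complex of a generic extension of a contraction. So
Lemma~\ref{fiber} applies to $\Gamma$, and we recover
\cite[Theorem 5.5]{BW}: the bounded regions give a basis. We now prove the
converse.

\begin{Thm}\label{converse}
Let $\FF$ be a set of regions such that the union of their closures contains no
pair of antipodal vertices. Then $\{\rho_R\}_{R\in\FF}$ is part of a basis of
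$\wt H_{d-2}(\oli L)$. In particular $|\FF|\le|\mu(\hat0,\hat1)|$. Moreover, the
following are equivalent:
\begin{enumerate}
\item[(i)] $|\FF|=|\mu(\hat0,\hat1)|$,
\item[(ii)] $\{\rho_R\}_{R\in\FF}$ is a basis,
\item[(iii)] $\FF$ is the set of bounded regions of a generic extension.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\Gamma$ be the subcomplex of $\Sigma$ generated by $\FF$. For a linear
combination $c$ of cells $F$ with $z(F)=X$, let $\rho(c)$ be the same
combination of the $\rho_F$. If $X$ is not a coatom, (\ref{rec}) gives
\begin{equation}\label{res}
\rho(c)=\sum_{X'}X'*\rho\big((\partial c)_{X'}\big),
\end{equation}
where $X'$ covers $X$ and $(\partial c)_{X'}$ is the part of $\partial c$
supported on $z^{-1}(X')$.

We claim that for each $X<\hat1$ the cycles $\rho_F$ with $F\in\Gamma$ and
$z(F)=X$ are independent over every field. For a coatom $X$ there is at most one
such $F$. Otherwise, suppose that $\rho(c)=0$. Then (\ref{res}) and downward
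induction on $X$ give $\partial c=0$. Since $\Gamma_X$ is a proper subcomplex of
the sphere $\Sigma_X$, it follows that $c=0$. Taking $X=\hat0$, we see that the
$\rho_R$, $R\in\FF$, freely generate a direct summand. This proves the first
assertion and the equivalence of (i) and (ii). We have already seen that (iii)
implies (ii).

Assume (ii). Let $\Lambda_X$ be the top homology group of $(X,\hat1)$. It is
generated by the $\rho_F$ with $F\in\Sigma$ and $z(F)=X$, because every
contraction has a generic extension. If $X'<\hat1$ covers $X$, define a map
$\Lambda_X\to\Lambda_{X'}$ by keeping the chains that begin with $X'$ and
deleting $X'$ from them. Each cell $G$ with $z(G)=X'$ is a facet of a cell $F$
with $z(F)=X$, and the map sends $\rho_F$ to $\pm\rho_G$. So the map is onto. By
(\ref{res}) and upward induction, each $\Lambda_X$ is generated by the cycles of
cells of $\Gamma$.

For coatoms this says that $\Gamma$ contains exactly one vertex of each
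antipodal pair. Call these vertices positive and the others negative. Suppose
that $\Sigma_X$ is a circle with $2m$ vertices. Then $\Lambda_X$ has rank $m-1$,
so $\Gamma_X$ has at least $m-1$ edges on its $m$ vertices. Hence the positive
vertices are consecutive on the circle. By a theorem of Las Vergnas
\cite[Theorem 7.1.8]{OM}, an antisymmetric signing of the vertices that has this
property on every such circle is induced by a one-element extension. The
extension is generic because no sign is zero. Its bounded regions include those
in $\FF$, and both sets have $|\mu(\hat0,\hat1)|$ elements. This proves (iii).
\end{proof}

\section{Dowling lattices}

Let $C_r$ be the group of $r$th roots of unity, $r\ge1$. The \emph{Dowling
arrangement} in $\C^d$ has the $t=d+r\binom d2$ hyperplanes $x_i=0$ and
$x_i=\zeta x_j$, where $i<j$ and $\zeta\in C_r$. Thus
$$
Q=\prod_i x_i\,\prod_{i<j}(x_i^r-x_j^r).
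$$
Its intersection lattice $L$ is the Dowling lattice \cite{Dow}. For $r=1$ and
$r=2$ we get the partition lattices of types $A$ and $B$.

A \emph{labelled permutation} is a pair $(\omega,\epsilon)\in S_d\times C_r^d$.
It determines vectors
$$
v_j=\sum_{i\ge j}\epsilon_i\,e_{\omega(i)},\qquad j=1,\dots,d,
$$
where $e_1,\dots,e_d$ is the standard basis. The spans of the subsets of
$\{v_1,\dots,v_d\}$ are the flats obtained by splitting $(\omega,\epsilon)$ into
a zero block followed by labelled blocks. They form a Boolean subposet of $L$,
whose proper part has a fundamental cycle $\rho_{\omega,\epsilon}$. Call
$(\omega,\epsilon)$ \emph{positive} if $\epsilon_i=1$ whenever $\omega(i)$ is a
right-to-left maximum of $\omega$.

Let $P$ be the set of nonzero vectors with entries in $C_r\cup\{0\}$ whose last
nonzero entry is $1$. Then $(\omega,\epsilon)$ is positive if and only if all
the $v_j$ lie in $P$. The next proposition is the variation of the basis of
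Gottlieb and Wachs \cite{GW} that is mentioned in \cite[Remark 7.5]{BW}. We
include a proof.

\begin{Prop}\label{split}
The cycles $\rho_{\omega,\epsilon}$ with $(\omega,\epsilon)$ positive form a
basis of $\wt H_{d-2}(\oli L)$.
\end{Prop}

\begin{proof}
Order $P$ by letting $v\le w$ if $v$ arises from $w$ by changing some entries to
$0$. Sending a chain to its span makes the order complex $\Gamma$ of $P$ a
complex over $L$. Its $(d-1)$-simplices are the chains $v_1>\dots>v_d$ of the
positive labelled permutations, and their cycles are the
$\pm\rho_{\omega,\epsilon}$.

A nonzero flat $X$ has a basis consisting of vectors of $P$ with disjoint
supports. Let $b$ be the basis vector whose support contains the largest index.
In any $v\in P\cap X$ the coefficient of $b$ is $0$ or $1$. Setting it equal to
$1$ gives an order-preserving map $v\mapsto v'$ of $P\cap X$ to itself with
$v\le v'\ge b$. So $\Gamma_X$, which is the order complex of $P\cap X$, is
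contractible. Now apply Lemma~\ref{fiber}.
\end{proof}

Put $\eta=\pi/(16rt^2)$, and consider the linear forms $\ell$ such that
\begin{equation}\label{sector}
\ell(v)\ne0\quad\text{and}\quad|\arg\ell(v)|<\eta\qquad\text{for all }v\in P.
\end{equation}
They are generic and form an open set. This set contains
$x_1+sx_2+\dots+s^{d-1}x_d$ for all large $s$. By Proposition~\ref{almost},
almost all of its members are very generic.

\begin{Thm}[Dowling splitting basis]\label{dowling}
Let $\ell$ be very generic and satisfy {\rm(\ref{sector})}. Then the thimble
classes $\rho_p$ are, up to sign, exactly the cycles $\rho_{\omega,\epsilon}$
with $(\omega,\epsilon)$ positive.
\end{Thm}

\begin{proof}
We apply Lemma~\ref{seifert}, with $k=2r$, to the basis of
Proposition~\ref{split}. Put $\beta=\pi/(8t)=2rt\eta$. For a small $\lambda>0$,
let $\chi:[0,1]\to[0,1]$ be a continuous function equal to $1$ on $[0,\lambda]$
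and to $0$ on $[2\lambda,1]$. Let
$\Delta=\{u\in\R^d_{\ge0}:\sum u_j=1\}$. For a positive $(\omega,\epsilon)$ and
$u\in\Delta$, define $x^\pm=x^\pm(u)\in\C^d$ by
$$
u_j^\pm=u_j\,e^{\pm i\beta\chi(u_j)},\qquad
x^\pm_{\omega(j)}=\epsilon_j\,(u_1^\pm+\dots+u_j^\pm)^{1/r},
$$
using the principal root. As $\lambda\to0$, the vector $x^\pm(u)$ converges,
uniformly in $u$, to a nonzero combination of $v_1,\dots,v_d$ with nonnegative
coefficients. By (\ref{sector}) and compactness we can fix $\lambda$ so small
that $\ell(x^\pm)\neq0$ and $|\arg\ell(x^\pm)|<\eta$ for all $u$ and all
positive $(\omega,\epsilon)$. Let
$$
\sigma^\pm_{\omega,\epsilon}:\Delta\to H,\qquad u\mapsto x^\pm/\ell(x^\pm).
$$
These maps have three properties.

(a) \emph{Both represent $\rho_{\omega,\epsilon}$}, for a suitable orientation
of $\Delta$. Indeed, the facet $u_j=0$ is mapped into the span of the $v_i$ with
$i\ne j$, so Lemma~\ref{carrier} applies.

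(b) \emph{If $u$ is interior, then $\sigma^\pm_{\omega,\epsilon}(u)\notin Y$ and
$|\theta|<\pi/2$ at this point. If in addition some $u_j\le\lambda$, then
$\pm\theta>0$.} The number $Q(x^\pm)^{2r}$ is a product of $2t$ factors, each a
sum of consecutive $u_j^\pm$, and each single $u_j^\pm$ occurs at least twice as
a factor. Every factor is nonzero and has argument between $0$ and $\pm\beta$.
Division by $\ell(x^\pm)^{2rt}$ changes the argument by less than $\beta$. So
$|\theta|<(2t+1)\beta<\pi/2$. If $u_j\le\lambda$ then $\arg u_j^\pm=\pm\beta$,
and hence $\pm\theta>2\beta-\beta$.

(c) \emph{If $u$ is interior, then the point
$y=\sigma^\pm_{\omega,\epsilon}(u)$ determines $(\omega,\epsilon)$}, regardless
of the sign. For $j\ge2$ the argument of
$y_{\omega(j)}^r-y_{\omega(j-1)}^r$ has absolute value less than
$\beta+r\eta<\pi/2$. So $\omega$ is the permutation that sorts the real parts of
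the $y_i^r$. Also $|\arg(y_{\omega(j)}/\epsilon_j)|<\beta/r+\eta<\pi/r$, which
determines $\epsilon_j$.

Choose $\eps$ so small that $|Q(\sigma^\pm_{\omega,\epsilon}(u))|>\eps$ whenever
all $u_j\ge\lambda$. Restrict the maps to a simplex in the interior of $\Delta$,
so large that the closure of its complement is mapped into $Y_\eps$. Then push
the part of the image with $|Q|<\eps$ up along trajectories to the level
$|Q|=\eps$. This does not change $\theta$, and all changes take place in
$Y_\eps$. By (a) and (b) we obtain relative cycles in $(N,\partial_\pm)$ that
represent $\rho_{\omega,\epsilon}$.

Consider the $+$ cycle of one positive labelled permutation and the $-$ cycle of
another. They do not meet in the interior of $N$, by (c). They do not meet on
$\partial N$, where they lie in $\partial_+$ and $\partial_-$ respectively. So
Lemma~\ref{seifert} applies.
\end{proof}

\section{Coxeter subspace arrangements}

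Let $W$ be a finite reflection group acting essentially on $\R^d$, with simple
reflections $S$, Coxeter complex $\Sigma$ and intersection lattice $L$. Let
$U\subseteq L$ be a nonempty $W$-invariant filter. Equivalently, $U$ is the set
of flats contained in some member of an invariant arrangement of flats.
Examples arise from the $k$-equal and $k$-parabolic arrangements and from
divisibility conditions on block sizes.

The vertices of the fundamental chamber are the rays through the fundamental
weights $\varpi_s$, $s\in S$. For $J\subseteq S$ let $F_J$ be its face with
vertices $\varpi_s$, $s\in J$. We allow $J=\emptyset$, with
$z(F_\emptyset)=\hat1$. The stabilizer of $F_J$ is the subgroup $W_{S\ssm J}$
generated by $S\ssm J$. Write $\len$ for the length function and
$D(w)=\{s\in S:\len(ws)<\len(w)\}$ for the descent set. Every face of $\Sigma$
has a unique \emph{normal form} $wF_J$ with $D(w)\subseteq J$, where $w$ is the
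shortest element of its coset $wW_{S\ssm J}$. The filter $U$ is encoded by the
simplicial complex
$$
T=\{J\subseteq S: z(F_J)\in U\},
$$
which has at most $d$ vertices.

Let $v$ be a vector in the closed fundamental chamber that is orthogonal to no
vertex of $\Sigma$. Let $\Gamma$ be the bounded complex of the form
$\langle v,\cdot\rangle$, and let $B=\{w\in W:wF_S\in\Gamma\}$ index the bounded
regions. The weak order property in the next lemma was used by Bastidas, Hohlweg
and Saliola \cite{BHS}.

\begin{Lem}\label{weak}\quad
\begin{enumerate}
\item[(i)] If $w\in B$ and $u\in W_{D(w)}$, then $wu\in B$.
\item[(ii)] A face with normal form $wF_J$ lies in $\Gamma$ if and only if
$w\in B$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $s\in D(w)$. The chambers $wF_S$ and $wsF_S$ differ in one vertex, and
$ws\varpi_s-w\varpi_s$ is a positive multiple of the positive root
$-w\alpha_s$, where $\alpha_s$ is the simple root. This root has nonnegative
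inner product with $v$. Hence $B$ is a lower ideal in the right weak order. Part
(i) follows, since $w$ is the largest element of $wW_{D(w)}$ in that order.

By Theorem~\ref{ball} the complex $\Gamma$ is pure of dimension $d-1$. So
$wF_J\in\Gamma$ if and only if the coset $wW_{S\ssm J}$ meets $B$. This happens
if and only if its smallest element $w$ lies in $B$.
\end{proof}

Orient all simplices by a fixed linear order on $S$, and use augmented chain
complexes. For $D\subseteq S$ let $C(T;D)$ be the quotient of the chain complex
of $T$ by the span of the faces that do not contain $D$. It is zero if
$D\notin T$. Otherwise it is isomorphic to the chain complex of the link
$\lk_TD$, shifted up in degree by $|D|$. For $w\in B$ and $J\in T$ put
$$
\psi_w(J)=\sum_{u\in W_{D(w)}}(-1)^{\len(u)}\;wuF_J .
$$
Such alternating sums were used by Davis \cite{Dav} to decompose the homology of
a space with a reflection group action. The group does not act on $\Gamma$, but
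Lemma~\ref{weak} is an adequate substitute.

\begin{Thm}\label{coxeter}
For every $i$, the maps $\psi_w$ followed by $z$ induce an isomorphism
$$
\bigoplus_{w\in B,\ D(w)\in T}\wt H_{i-|D(w)|}\big(\lk_T D(w)\big)
\;\longrightarrow\;\wt H_i\big(U\ssm\{\hat1\}\big).
$$
\end{Thm}

\begin{proof}
Since $U$ is invariant, $\Gamma_U$ consists of the faces $wF_J$ of $\Gamma$ with
$J\in T$. By Lemma~\ref{weak}(i), $\psi_w$ is a chain map from the chain complex
of $T$ to the chain complex $C(\Gamma_U)$. If $s\in D(w)\ssm J$ then $s$ fixes
$F_J$, and the terms of $\psi_w(J)$ indexed by $u$ and $us$ cancel. So we obtain
a chain map
$$
\bigoplus_{w\in B}C(T;D(w))\longrightarrow C(\Gamma_U).
$$
The left side has a basis indexed by the pairs $(w,J)$ with $w\in B$ and
$D(w)\subseteq J\in T$. By Lemma~\ref{weak}(ii), the normal forms $wF_J$ of the
same pairs are a basis of the right side. Now $\psi_w(J)$ equals $wF_J$ plus a
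combination of faces whose normal forms involve elements shorter than $w$. So
the chain map is unitriangular, and hence an isomorphism. The theorem follows
from Lemma~\ref{fiber}(i).
\end{proof}

\begin{Cor}\label{simplex}
Suppose that $T$ is the full simplex on $J\subseteq S$. Then the reduced homology
of $U\ssm\{\hat1\}$ is concentrated in degree $|J|-1$, and the classes
$z_*\psi_w(J)$ with $w\in B$ and $D(w)=J$ form a basis.
\end{Cor}

\begin{proof}
The link of $J$ is $\{\emptyset\}$, and all other links are contractible.
\end{proof}

Let $W=S_m$ and $v=(-1,\dots,-1,m-1)$. Then $B$ consists of the permutations
that fix $m$ \cite[Proposition 6.2]{BW}. Let $k\ge2$ divide $m$, and let $U$ be
the filter of partitions whose block sizes are divisible by $k$. Then $T$ is the
simplex on $J=\{k,2k,\dots,m-k\}$. The generators of $W_J$ commute, so for
$D(w)=J$ the cycle $\psi_w(J)$ is the boundary of a cross-polytope. Its faces
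map to the partitions obtained from $w$ by choosing, at each position in $J$,
either to do nothing, or to split, or to switch the two adjacent letters and then
split. Thus Corollary~\ref{simplex} gives the splitting basis of \cite{Wa} for
the $k$-divisible partition lattice.

In type $B_m$ take $v=(1,2,\dots,2^{m-1})$, and let $U$ consist of the signed
partitions whose nonzero blocks have size divisible by $k$. By
\cite[Proposition 7.2]{BW}, the corollary gives a basis indexed by the signed
permutations that have unbarred right-to-left maxima and descent set
$\{m-k,m-2k,\dots\}\cap\{0,\dots,m-1\}$.

\begin{Rem}\label{open}
For a general complex arrangement we do not claim that the classes $\rho_p$ are
polytopal cycles, as they are in Proposition~\ref{real} and
Theorem~\ref{dowling}. Our constructions also do not treat general matroids that
are neither orientable nor representable over $\C$. We do not know whether every
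geometric lattice has a complex over it that satisfies the hypothesis of
Lemma~\ref{fiber} and in which $z$ embeds the face poset of each cell. Without
the regularity and embedding requirements, such complexes were constructed by
Swartz \cite{Sw}. We also leave open whether the ball of Theorem~\ref{ball} is
always shellable.
\end{Rem}

\end{document}
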